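\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mk}{\mathcal{M}_\kappa}
\newcommand{\inv}[1]{\mathfrak{#1}(\kappa)}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\wKH}{\mathsf{wKH}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
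\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[Small $\mathfrak u(\kappa)$ with compactness at $\kappa^{++}$]{Small $\mathfrak u(\kappa)$ with compactness at $\kappa^{++}$, without lifting embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting with a supercompact cardinal $\kappa$ and a weakly compact cardinal above it, Honzik and Stejskalov\'a obtained two models in which $\kappa$ is inaccessible and:

(i) $\kappa^+<\inv t=\inv u<2^\kappa$, and stationary reflection holds at $\kappa^{++}$;

(ii) $\kappa^+=\inv t<\inv u<2^\kappa$, stationary reflection and the tree property hold at $\kappa^{++}$, and there are no weak Kurepa trees on $\kappa^+$.

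We give a simpler proof of both theorems, for all possible values of $\inv u$ and $2^\kappa$ and with the same values of the other cardinal invariants. The main tool is a forcing which adds, for a family $\cA$ of subsets of $\kappa$, a set which is almost included in each member of $\cA$ and which belongs to every normal measure containing $\cA$ in every further $\kappa$-closed extension. It replaces the lottery iteration and the master condition of the earlier construction. The two principles about trees follow together from a direct analysis of Mitchell's forcing over an arbitrary $\kappa^+$-cc Boolean algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Compactness at $\kappa^{++}$ can have consequences for the subsets of $\kappa$. For instance, if $\kappa$ is inaccessible, then the tree property at $\kappa^{++}$ implies $2^\kappa>\kappa^+$. One may ask whether it also constrains the cardinal invariants between $\kappa^+$ and $2^\kappa$. Honzik and Stejskalov\'a \cite[Theorems 4.1 and 4.2]{HS} showed that the ultrafilter number $\inv u$, and many other invariants with it, can take any prescribed regular value in the presence of $\SR(\kappa^{++})$, $\TP(\kappa^{++})$ and $\neg\wKH(\kappa^+)$. If only $\SR(\kappa^{++})$ is required, the tower number $\inv t$ can take this value too. In this article we reprove these results as Theorems \ref{th:1} and \ref{th:2}. The definitions are in Section \ref{sec:prelim}.

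The proof in \cite{HS} has three ingredients. The first is the forcing of Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM}, which descends from \cite{DS,GS}. It iterates lotteries of Mathias forcings with three kinds of support. To put the Mathias sets into a normal measure, one returns to the definition of the Laver preparation and lifts a supercompactness embedding below a specially designed master condition. The later construction of Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} uses a diamond sequence to guide the iteration, and it also lifts an embedding. The second ingredient is a group of indestructibility theorems for the Mitchell model, from \cite{HS:ind,HS:u} and \cite{HS} itself. The third is a tree embedding lemma of Shelah and Spasojevi\'c \cite{SS}, which produces a short tower.

We do not assume any of these. They are replaced as follows.
\begin{enumerate}[(1)]
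\item For a family $\cA$ of subsets of $\kappa$ we define a forcing $\D(\cA)$, which adds a set $x$ almost included in every member of $\cA$. Normality alone puts $x$ into \emph{every} normal measure which contains $\cA$ (Lemma \ref{lm:x}). So an ordinary iteration with ${<}\kappa$-supports suffices, and the measure can be chosen afterwards. Supercompactness is used only to know that $\kappa$ is still measurable. The same forcing takes care of $\inv p$, $\inv a$ and the meager ideal.
\item We place the Mitchell extension between $V[G]$ and $V[G\times K]$, where $G$ is generic for a $\kappa^+$-cc algebra and $K$ for the L\'evy collapse. Stationary reflection passes down from $V[G\times K]$. Both principles about trees come from one branch lemma (Lemma \ref{lm:branch}), with no Silver-style splitting construction.
\item A short argument with $\diamondsuit_\kappa$ turns a new subset of $\kappa^+$ into a tower (Lemma \ref{lm:tower}).
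\end{enumerate}

Several ideas are borrowed. The forcing $\D(\cA)$ is a relative of Solovay's almost disjoint coding, and the idea of a generic definition of $\cA$ which survives further closed forcing is found in L\"ucke \cite{L}. Cutting a long iteration down to a chain of length $\inv u$, and building a mad family along this chain, follow \cite{BFFM}; compare also the use of submodels in \cite{GKMS}. Benhamou and Goldberg \cite{BG} showed that a measure with an almost decreasing base determines $\inv b,\inv d,\inv s,\inv r$ and $\inv u$. The Boolean-valued form of the collapse and the mixing of its conditions go back to Mitchell \cite{M}, and the product analysis to Abraham \cite{A}. The tree property over a $\kappa^+$-cc extension was obtained in \cite{HS:ind}, and branches added by ccc quotients were studied by Jensen and Schlechta \cite{JS}. Apart from textbook material, we quote only Laver's theorem, Baumgartner's theorem on the L\'evy collapse, and the $\mathsf{ZFC}$ inequalities between the invariants.

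Section \ref{sec:prelim} fixes the terminology and treats the compactness principles. Section \ref{sec:u} makes $\inv u$ small. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:open} contains closing comments.

\begin{remark}\label{rm:statement}
Our statements differ from those printed in \cite{HS} in three places. Below, $\lambda$ is the weakly compact cardinal, and $\kappa^*$ and $\mu$ are the intended values of $\inv u$ and $2^\kappa$.

(a) Since $\lambda$ becomes $\kappa^{++}$, the collapsed interval is $(\kappa^+,\lambda)$, and $\kappa^*$ has to lie outside it.

(b) Both proofs begin with the Laver preparation, which may collapse cardinals below $\kappa$. We therefore speak about cardinals $\ge\kappa$. No cardinal below $\kappa$ is collapsed after the preparation.

(c) Theorem \ref{th:1} assumes $\mu^{<\kappa^*}=\mu$. This hypothesis appears in \cite{BFFM} and is omitted in \cite[Theorem 4.1]{HS}. It is a consequence of the conclusion (Remark \ref{rm:necessary}), so no true instance is lost. Theorem \ref{th:2} does not need it.
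\end{remark}

\section{Preliminaries}\label{sec:prelim}

A forcing is \emph{$\kappa$-closed} (\emph{$\kappa$-directed closed}) if decreasing sequences (directed sets) of size less than $\kappa$ have lower bounds. For standard facts about iterations and projections see \cite{C}.

\subsection{Generalized cardinal invariants}

Let $\kappa$ be inaccessible. We write $x\sub^*y$ if $x\setminus y$ is bounded in $\kappa$. A family $\cA\sub\mathcal P(\kappa)$ has the \emph{strong intersection property} (SIP) if any fewer than $\kappa$ of its members have an unbounded intersection. A \emph{pseudo-intersection} of $\cA$ is an unbounded $x$ with $x\sub^*A$ for all $A\in\cA$. A \emph{tower} is a $\sub^*$-decreasing sequence with SIP and without a pseudo-intersection.

The cardinals $\inv p$, $\inv t$, $\inv u$ and $\inv a$ are the least sizes of, respectively, a family with SIP and without a pseudo-intersection, a tower, a base of a uniform ultrafilter on $\kappa$, and a maximal almost disjoint (mad) subfamily of $[\kappa]^\kappa$ of size at least $\kappa$. The bounding, dominating, splitting and reaping numbers are defined as for $\omega$, with ``bounded'' in place of ``finite''. The ideal $\Mk$ consists of the unions of $\kappa$ nowhere dense subsets of $2^\kappa$ in the bounded topology. Every set in $\Mk$ is included in one which is coded by a subset of $\kappa$.

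\begin{Fact}[see \cite{BFFM,BBFM}]\label{f:zfc}
For an inaccessible $\kappa$,
\begin{gather*}
\kappa^+\le\inv p\le\inv t\le\inv b\le\inv r\le\inv u,\qquad \inv b\le\inv a,\qquad\inv b\le\inv d,\\
\inv b,\inv s\le\non(\Mk),\qquad\cov(\Mk)\le\inv d,\\
\add(\Mk)=\min\{\inv b,\cov(\Mk)\},\qquad\cof(\Mk)=\max\{\inv d,\non(\Mk)\}.
\end{gather*}
\end{Fact}

We will establish the following pattern for a regular $\kappa^*>\kappa$:
\begin{multline}\label{eq:pattern}
\kappa^*=\inv b=\inv d=\inv s=\inv r=\inv a=\inv u\\
=\cov(\Mk)=\add(\Mk)=\non(\Mk)=\cof(\Mk).
\end{multline}
By Fact \ref{f:zfc}, it follows from
\begin{equation}\label{eq:enough}
\inv d,\ \inv u,\ \inv a,\ \non(\Mk)\ \le\ \kappa^*\ \le\ \inv b,\ \inv s,\ \cov(\Mk).
\end{equation}

\subsection{Compactness principles}

Let $\kappa$ be regular. $\TP(\kappa^{++})$ says that every tree of height $\kappa^{++}$ with levels of size at most $\kappa^+$ has a cofinal branch. $\neg\wKH(\kappa^+)$ says that every tree of height and size $\kappa^+$ has at most $\kappa^+$ cofinal branches. $\SR(\kappa^{++})$ says that for every stationary $S\sub\kappa^{++}\cap\cof({\le}\kappa)$ there is $\alpha<\kappa^{++}$ of cofinality $\kappa^+$ such that $S\cap\alpha$ is stationary in $\alpha$.

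\begin{Fact}[Easton's lemma]\label{f:easton}
Suppose $\P$ is $\kappa^+$-cc and $\Q$ is $\kappa^+$-closed. Then $\P$ remains $\kappa^+$-cc after forcing with $\Q$, and every $\kappa$-sequence of ordinals added by $\P\times\Q$ is added by $\P$.
\end{Fact}

We take the L\'evy collapse $\Col(\kappa^+,{<}\lambda)$ to consist of the functions $q$ of size at most $\kappa$ with $\dom q\sub[\kappa,\lambda)\times\kappa^+$ and $q(\beta,i)<\beta$.

\begin{Fact}[Baumgartner \cite{B}]\label{f:levy}
Suppose $\lambda>\kappa$ is weakly compact. Then $\Col(\kappa^+,{<}\lambda)$ is $\kappa^+$-directed closed and $\lambda$-cc, and it forces $\lambda=\kappa^{++}$ and $\SR(\kappa^{++})$.
\end{Fact}

The proof is the same for every regular $\kappa$. By $\Pi^1_1$-indescribability there is an inaccessible $\alpha<\lambda$ such that $S\cap\alpha$ is a stationary set in the extension by $\Col(\kappa^+,{<}\alpha)$. In that model $\gamma^\kappa<\alpha$ for all $\gamma<\alpha$, so $\kappa^+$-closed forcing preserves stationary subsets of $\alpha\cap\cof({\le}\kappa)$.

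The next two lemmas are known, and we include their proofs.

\begin{lemma}[\cite{HS:u}]\label{lm:sr}
$\SR(\kappa^{++})$ is preserved by $\kappa^+$-cc forcing which preserves $\kappa$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot S\sub\kappa^{++}\cap\cof({\le}\kappa)$ is stationary. The set $S'$ of all $\gamma$ which some extension of $p$ forces into $\dot S$ is a stationary subset of $\kappa^{++}\cap\cof({\le}\kappa)$. So it reflects at some $\alpha$ of cofinality $\kappa^+$. If $p$ forced $\dot S\cap\alpha$ to be nonstationary, then by the chain condition it would force $\dot S$ to avoid a fixed ground model club in $\alpha$. This club meets $S'$, a contradiction. So some extension of $p$ forces that $\dot S$ reflects at $\alpha$.
\end{proof}

\begin{lemma}[\cite{M,U}]\label{lm:square}
If $\P\times\P$ is $\kappa^+$-cc, then $\P$ adds no cofinal branch to a tree whose height has cofinality greater than $\kappa$.
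\end{lemma}

\begin{proof}
Suppose some condition forces that $\dot b$ is a new cofinal branch. Working below it, choose by recursion on $i<\kappa^+$ conditions $p_i,p_i'$ and levels $\delta_i<\varepsilon_i$, with $\delta_i$ above all earlier $\varepsilon_j$. We require that $p_i$ and $p_i'$ put the same node of level $\delta_i$ into $\dot b$, and different nodes of level $\varepsilon_i$. The pairs $(p_i,p_i')$ form an antichain.
\end{proof}

\subsection{Mitchell forcing over a $\kappa^+$-cc algebra}\label{sec:mitchell}

In this subsection $\kappa$ is regular and $\lambda>\kappa$ is weakly compact. We fix a $\kappa^+$-cc complete Boolean algebra $\B$ which preserves $\kappa$ and forces $2^\kappa\ge\lambda$, and we write $\B^+=\B\setminus\{0\}$.

Fix names $\dot c_\beta$, $\beta<\lambda$, for pairwise distinct subsets of $\kappa$. For $\kappa\le\beta<\lambda$ choose a subalgebra $E_\beta\sub\B$ of size $|\beta|$ which contains the values $\bv{\xi\in\dot c_\gamma}$ for all $\xi<\kappa$ and $\gamma\le\beta$. It need not be complete.

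\begin{definition}\label{def:M}
$\Q$ consists of the functions $q$ of size at most $\kappa$ such that $\dom q\sub[\kappa,\lambda)\times\kappa^+$ and $q(\beta,i)\in E_\beta$, ordered by extension. The forcing $\M$ is the set $\B^+\times\Q$ with the following order: $(p',q')\le_\M(p,q)$ if $p'\le p$, $\dom q'\supseteq\dom q$, and
\[
p'\wedge q'(s)=p'\wedge q(s)\quad\text{for all }s\in\dom q.
\]
\end{definition}

Thus $\Q$ is a copy of $\Col(\kappa^+,{<}\lambda)$. Suppose $(p',q')\le_\M(p,q)$. If we overwrite $q'$ by $q$ on $\dom q$, we get an equivalent condition of $\M$ which extends $(p,q)$ in the product order. So the identity is a projection from the product $\B^+\times\Q$ to $\M$. Let $G\times K$ be generic for the product and let $H$ be the $\M$-generic filter which it generates. Then
\[
V[G]\sub V[H]\sub V[G\times K].
\]

\begin{theorem}\label{th:M}
The model $V[H]$ has the same subsets of $\kappa$ as $V[G]$. Among the cardinals $\ge\kappa$ exactly those in $(\kappa^+,\lambda)$ are collapsed, and regular cardinals $\ge\lambda$ remain regular. Moreover, $\SR(\kappa^{++})$, $\TP(\kappa^{++})$ and $\neg\wKH(\kappa^+)$ hold in $V[H]$.
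\end{theorem}

The proof takes the rest of this subsection.

\begin{proof}[Cardinals and stationary reflection]
By Fact \ref{f:easton}, $V[G\times K]$ has the same $\kappa$-sequences of ordinals as $V[G]$, and $\B^+$ is $\kappa^+$-cc in $V[K]$. Hence the product is $\lambda$-cc, and so is $\M$.

View $K$ as a function on $[\kappa,\lambda)\times\kappa^+$. The set $X=\set{s}{K(s)\in G}$ belongs to $V[H]$, because $s\in X$ iff $q(s)\in G$ for some $(p,q)\in H$. Let $\kappa\le\beta<\lambda$. By density, for each $\gamma<\beta$ there is $i<\kappa^+$ such that $K(\beta,i+\xi)=\bv{\xi\in\dot c_\gamma}$ for all $\xi<\kappa$. Then $c_\gamma=\set{\xi<\kappa}{(\beta,i+\xi)\in X}$. So $|\beta|\le\kappa^+$ in $V[H]$, and $\lambda$ becomes $\kappa^{++}$.

Let $S\sub\lambda\cap\cof({\le}\kappa)$ be stationary in $V[H]$. Every club in $\lambda$ from $V[G\times K]$ contains a club from $V$, so $S$ is stationary in $V[G\times K]=V[K][G]$. This model satisfies $\SR(\kappa^{++})$ by Fact \ref{f:levy} and Lemma \ref{lm:sr}. So $S$ reflects there at some $\alpha$ of cofinality $\kappa^+$, and the same $\alpha$ works in the smaller model $V[H]$.
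\end{proof}

Fix a large regular $\chi$. Call $N\prec H(\chi)$ \emph{suitable} if it contains the objects fixed above, $|N|<\lambda$, $N$ is closed under $\kappa^+$-sequences, and $N\cap\lambda$ is an ordinal. Since $\lambda$ is inaccessible, every element of $H(\chi)$ lies in a suitable model.

Fix a suitable $N$ and put $\alpha=N\cap\lambda$ and $\A=\B\cap N$. By the chain condition and the closure of $N$, $\A$ is a complete subalgebra of $\B$. Let $h(p)$ be the least element of $\A$ above $p$, so that $h(p\wedge a)=h(p)\wedge a$ for $a\in\A$. Let $G_\A=G\cap\A$. The quotient forcing is $\B/G_\A=\set{p}{h(p)\in G_\A}$.

The set $\M\cap N$ consists of the $(p,q)$ with $p\in\A$ and $\dom q\sub\alpha\times\kappa^+$. Write $q\rest\alpha$ for the restriction of $q$ to $\alpha\times\kappa^+$, and put $\rho(p,q)=(h(p),q\rest\alpha)$. The map $\rho:\M\to\M\cap N$ preserves the order, and $m\le_\M\rho(m)$. If $(a,r)\le_\M\rho(p,q)$ in $\M\cap N$, then
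\begin{equation}\label{eq:proj}
\bigl(p\wedge a,\ r\cup(q\setminus q\rest\alpha)\bigr)\text{ extends $(p,q)$ in $\M$, and $\rho$ maps it to $(a,r)$.}
\end{equation}
So $H_N=H\cap N$ is generic for $\M\cap N$ and contains $\rho[H]$. It is generated by $G_\A\times K\rest\alpha$, and hence belongs to $V[G_\A\times K]$.

\begin{lemma}\label{lm:quotient}
The square of $\B/G_\A$ is $\kappa^+$-cc in $V[G_\A\times K]$.
\end{lemma}

\begin{proof}
Let $\F=\set{(p,p')}{h(p)=h(p')\neq0}$, ordered coordinatewise. Both in $V$ and in $V[K]$, it embeds densely into $\A^+*(\B/\dot G_\A)^2$. By Fact \ref{f:easton} it is therefore enough to show that $\F$ is $\kappa^+$-cc in $V$.

Let $(p_i,p_i')\in\F$ for $i<\kappa^+$. The matrix of the elements $a_{ij}=h(p_i'\wedge p_j')$ belongs to $N$. There is a sequence $\seq{r_i}{i<\kappa^+}$ in $\B^+$ with $r_i\wedge r_j\le a_{ij}$ for all $i,j$, namely $\seq{p_i'}{i<\kappa^+}$. By elementarity there is such a sequence in $N$, and its terms lie in $\A$. Since $r_i\le a_{ii}=h(p_i)$, we have $p_i\wedge r_i\ne0$. As $\B$ is $\kappa^+$-cc, there are $i\neq j$ with
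\[
0\ne p_i\wedge p_j\wedge r_i\wedge r_j\le h(p_i\wedge p_j)\wedge h(p_i'\wedge p_j').
\]
Call the right-hand side $a$. Then $(p_i\wedge p_j\wedge a,\ p_i'\wedge p_j'\wedge a)\in\F$ extends both $(p_i,p_i')$ and $(p_j,p_j')$.
\end{proof}

\begin{lemma}\label{lm:intersection}
If a subset $z$ of a ground model set lies in both $V[H]$ and $V[G_\A\times K]$, then it lies in $V[H_N]$.
\end{lemma}

\begin{proof}
First note that $\dot c_\alpha$ is forced to be outside $V[\dot G_\A]$. Indeed, an $\A$-name $\dot c$ for a subset of $\kappa$ is a $\kappa$-sequence of Boolean values, so it belongs to $N$. The set $\set{\beta}{\bv{\dot c=\dot c_\beta}\ne0}$ then belongs to $N$ and has size at most $\kappa$, so it is included in $\alpha$.

Let $\tau$ be an $\M$-name for $z$ and let $\sigma$ be an $(\A^+\times\Q)$-name for $z$. Let $(p,q)\in G\times K$ force, in the product, that they have the same value. We claim that
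\[
v\in z\iff\text{some $m\le_\M(p,q)$ with $\rho(m)\in H_N$ forces $v\in\tau$.}
\]
This defines $z$ in $V[H_N]$. The implication from left to right is clear. If the converse fails for $v$, there are $m_0=(p_0,q_0)$ and $m_1=(p_1,q_1)$ below $(p,q)$ in $\M$ which force $v\in\tau$ and $v\notin\tau$, respectively, and whose images under $\rho$ are compatible. Using \eqref{eq:proj}, and then overwriting by $q$, we may assume
\[
h(p_0)=h(p_1),\qquad q_0\rest\alpha=q_1\rest\alpha,\qquad q\sub q_0\cap q_1.
\]

Consider any $\A$-generic filter containing $h(p_0)$. In the quotient by this filter, $p_0$ does not decide all of $\dot c_\alpha$. So for some $e=\bv{\xi\in\dot c_\alpha}$ both $p_0\wedge e$ and $p_0\wedge\neg e$ lie in the quotient. Exchanging $e$ and $\neg e$ if necessary, we may assume that $p_1\wedge\neg e$ lies in the quotient too. Thus $e\in E_\beta$ for all $\beta\in[\alpha,\lambda)$, and
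\begin{equation}\label{eq:e}
h(p_0\wedge e)\wedge h(p_1\wedge\neg e)\ne0.
\end{equation}

Define $q^*$ on $\dom q_0\cup\dom q_1$ as follows. On the common part of the domains let
\[
q^*(s)=(e\wedge q_0(s))\vee(\neg e\wedge q_1(s)),
\]
and elsewhere copy $q_0$ or $q_1$. Since $q_0$ and $q_1$ agree below $\alpha$, we have $q^*\in\Q$. Also $q^*\supseteq q$. The conditions $(p_0\wedge e,q^*)$ and $(p_1\wedge\neg e,q^*)$ extend $(p,q)$ in the product, and in $\M$ they extend $m_0$ and $m_1$. So in the product they force $v\in\sigma$ and $v\notin\sigma$, respectively. Since $\sigma$ is an $(\A^+\times\Q)$-name, the same statements are forced by $(h(p_0\wedge e),q^*)$ and $(h(p_1\wedge\neg e),q^*)$. These two conditions are compatible by \eqref{eq:e}, a contradiction.
\end{proof}

\begin{lemma}\label{lm:branch}
Suppose $T\in V[H_N]$ is a tree whose height has cofinality greater than $\kappa$ in $V$. Then every cofinal branch of $T$ in $V[H]$ belongs to $V[H_N]$.
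\end{lemma}

\begin{proof}
We may assume that the nodes are ordinals. The height still has cofinality greater than $\kappa$ in $V[G_\A\times K]$, and $V[G\times K]$ is an extension of this model by $\B/G_\A$. By Lemmas \ref{lm:quotient} and \ref{lm:square} the branch lies in $V[G_\A\times K]$. Now apply Lemma \ref{lm:intersection}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:M}]
By the $\lambda$-cc, a nice $\M$-name for a subset of a set of size less than $\lambda$ has size less than $\lambda$. So it is included in every suitable model to which it belongs.

Let $T\in V[H]$ be a tree on $\kappa^+$ of height $\kappa^+$, and let $N$ be a suitable model containing a nice name for $T$. Then $T$ and, by Lemma \ref{lm:branch}, all its cofinal branches lie in $V[H_N]$. Since $|\M\cap N|<\lambda$, the cardinal $\lambda$ is inaccessible in $V[H_N]$. So there are fewer than $\lambda$ branches, and $\neg\wKH(\kappa^+)$ holds.

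For the tree property, suppose $m\in H$ forces that $\dot T$ is a $\lambda$-Aronszajn tree. We may assume that $\dot T$ is a nice name and that the $\beta$-th level is a subset of $\{\beta\}\times\kappa^+$. In $V$, take a continuous increasing chain $\seq{N_\gamma}{\gamma\le\lambda}$ of elementary submodels of $H(\chi)$ such that $N_0$ contains $m$, $\dot T$ and the fixed objects, and for $\gamma<\lambda$,
\[
|N_\gamma|<\lambda,\qquad\gamma\le N_\gamma\cap\lambda\in\lambda,\qquad{}^{\kappa^+}N_\gamma\sub N_{\gamma+1}.
\]
As in \eqref{eq:proj}, $\M\cap N_\lambda=(\B\cap N_\lambda)^+\times\Q$ is a complete suborder of $\M$, and $\dot T$ is a name for this suborder. So $m$ forces over $\M\cap N_\lambda$ that $\dot T$ has no cofinal branch. Names for branches can be taken to be subsets of $N_\lambda$, so this is a $\Pi^1_1$ statement about a structure with universe $N_\lambda$, which has size $\lambda$.

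By weak compactness the statement reflects to $N_\alpha$ for some inaccessible $\alpha>\kappa$ with $N_\alpha\cap\lambda=\alpha$. Then $N=N_\alpha$ is suitable. The restriction of $T$ to its first $\alpha$ levels is the value of $\dot T\cap N$, so it lies in $V[H_N]$ and has no cofinal branch there. But any node on level $\alpha$ determines such a branch in $V[H]$. This contradicts Lemma \ref{lm:branch}.
\end{proof}

\begin{remark}
The proof of $\neg\wKH(\kappa^+)$ in \cite{HS} uses the assertion that a quotient of a productively $\kappa^+$-cc forcing is productively $\kappa^+$-cc (Lemma 2.19(i) in the version of April 2025). For arbitrary quotients this can fail. Under $\mathsf{MA}_{\omega_1}$, Cohen forcing followed by the Suslin tree which it adds \cite{Sh} has a ccc square, while the Suslin tree does not. Lemma \ref{lm:quotient} uses the closure of $N$ instead, and it applies to every $\kappa^+$-cc algebra.
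\end{remark}

\section{A forcing which makes $\inv u$ small}\label{sec:u}

\subsection{The single step}

Let $\kappa$ be inaccessible and let $\cA\sub\mathcal P(\kappa)$. We will add an object from which $\cA$ can be defined by looking at initial segments, and which predicts whether $\xi\in A$ from $A\cap\xi$.

A family of subsets of $\kappa$ is \emph{separated at $\xi$} if distinct members have distinct intersections with $\xi$. A \emph{stem} is a function $s$ such that
\begin{itemize}
\item $\dom s$ is a bounded subset of $\kappa$ which contains all its limit points of uncountable cofinality;
\item for $\xi\in\dom s$, the value $s(\xi)$ is a subset of $\mathcal P(\xi+1)$ which is separated at $\xi$.
\end{itemize}
There are $\kappa$ stems. We say that $s$ \emph{captures $X$ at $\xi$} if $X\cap(\xi+1)\in s(\xi)$.

\begin{definition}\label{def:D}
The conditions of $\D(\cA)$ are the pairs $(s,a)$, where $s$ is a stem and $a\in[\cA]^{<\kappa}$. We put $(t,b)\le(s,a)$ if $t$ end-extends $s$, $b\supseteq a$, and for every $\xi\in\dom t\setminus\dom s$ the family $a$ is separated at $\xi$ and $t$ captures every member of $a$ at $\xi$.
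\end{definition}

If $\xi$ lies above $\dom s$ and $a$ is separated at $\xi$, let $(s,a)^\xi=(t,a)$, where $t$ is $s$ together with the one new value
\[
t(\xi)=\set{A\cap(\xi+1)}{A\in a}.
\]
For a condition $(s,a)$, this is an extension of $(s,a)$ for all large $\xi<\kappa$.

\begin{lemma}\label{lm:closed}
$\D(\cA)$ is $\kappa$-directed closed. The coordinatewise union of a decreasing $\omega$-sequence is a lower bound for it. Conditions $(s,a)$ and $(s,a')$ have the common extension $(s,a\cup a')$.
\end{lemma}

\begin{proof}
Let $(s,a)$ be the coordinatewise union of a directed set of fewer than $\kappa$ conditions. If one of these has the longest stem, then $(s,a)$ is a lower bound. Otherwise let $\xi=\sup\dom s$. Any two members of $a$ occur together in a condition of the set, and this condition has an extension in the set with a longer stem. So they differ below $\xi$. Hence $a$ is separated at $\xi$, and $(s,a)^\xi$ is a lower bound. If $\cf\xi=\omega$, then $s$ is itself a stem and $(s,a)$ is also a lower bound. The last assertion is immediate.
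\end{proof}

Let $g$ be $\D(\cA)$-generic over $V$, let $\pi$ be the union of its stems, and let $C=\dom\pi$. The set $C$ is unbounded in $\kappa$ and contains its limit points of uncountable cofinality below $\kappa$. Let $V^*$ be any extension of $V[g]$ by a $\kappa$-closed forcing.

\begin{lemma}\label{lm:capture}
In $V^*$, a set $X\sub\kappa$ belongs to $\cA$ if and only if $\pi$ captures $X$ at all sufficiently large $\xi\in C$.
\end{lemma}

\begin{proof}
If $X\in\cA$, then some $(s,a)\in g$ has $X\in a$, and $X$ is captured at every $\xi\in C\setminus\dom s$.

For the converse, let $\D(\cA)*\dot{\mathbb R}$ be the forcing which yields $V^*$. Let $p_0$ force $\dot X\notin\cA$, and let $\eta<\kappa$. Choose decreasing conditions $p_n=((s_n,a_n),\dot r_n)$ and ordinals $\xi_n\in\dom s_{n+1}\setminus\dom s_n$ above $\eta$ such that
\[
p_{n+1}\Vdash\dot X\cap\xi_n\ne A\cap\xi_n\quad\text{for all }A\in a_n.
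\]
This is possible because $|a_n|<\kappa$ and $\kappa$ remains regular. Let $\xi=\sup_n\xi_n$. By the preceding proof and the closure of $\dot{\mathbb R}$, the sequence has a lower bound with the first coordinate $(\bigcup_ns_n,\bigcup_na_n)^\xi$. This lower bound forces that $\xi\in C$ and that $\dot X$ is not captured at $\xi$.
\end{proof}

Call $\xi\in C$ \emph{bad} if there are $z\in\pi(\xi)$ and $\eta<\xi$ such that $\xi\notin z$ and $\pi$ captures $z$ at every point of $C\cap[\eta,\xi)$. Put
\[
x=\set{\xi\in C}{\xi\text{ is not bad}}.
\]
Call $Z\sub\kappa$ \emph{$\cA$-positive} if $Z\cap\bigcap a$ is unbounded for all $a\in[\cA]^{<\kappa}$, where $\bigcap\emptyset=\kappa$. So $\cA$ has SIP iff $\kappa$ is $\cA$-positive.

\begin{lemma}\label{lm:x}
The following hold:
\begin{enumerate}[(i)]
\item $x\sub^*A$ for every $A\in\cA$.
\item $x\cap Z$ is unbounded for every $\cA$-positive $Z\in V$.
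\item In $V^*$, the set $x$ belongs to every normal measure $U$ on $\kappa$ with $\cA\sub U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose $A$ is captured at all points of $C\setminus\eta$. Then every $\xi\in C\setminus A$ above $\eta$ is bad, as witnessed by $z=A\cap(\xi+1)$.

For (ii), let $(s,a)$ be a condition and take a large $\xi\in Z\cap\bigcap a$. The condition $(s,a)^\xi$ forces that all members of $\pi(\xi)$ contain $\xi$, and hence that $\xi\in x$.

For (iii), note that $C\in U$, since $U$ contains the clubs and the set of inaccessibles. If $x\notin U$, then $U$-almost all $\xi$ are bad, with witnesses $z_\xi\sub\xi$ and $\eta_\xi<\xi$. By normality there are $X\sub\kappa$, $\eta<\kappa$ and a set $E\in U$ of bad ordinals such that $z_\xi=X\cap\xi$ and $\eta_\xi=\eta$ for all $\xi\in E$. As $E$ is unbounded, $X$ is captured at every point of $C\setminus\eta$. By Lemma \ref{lm:capture}, $X\in\cA\sub U$. Pick $\xi\in E\cap X$. Then $X\cap\xi$ and $X\cap(\xi+1)$ are distinct members of $\pi(\xi)$ which agree below $\xi$. This is impossible, because $\pi(\xi)$ is separated at $\xi$.
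\end{proof}

\subsection{Obtaining a normal measure with a small base}

We call $\kappa$ \emph{indestructible} if it is supercompact in every extension by a $\kappa$-directed closed forcing. By Laver's theorem \cite{La}, a supercompact $\kappa$ can be made indestructible by a forcing of size $\kappa$.

\begin{lemma}\label{lm:iteration}
Suppose $\kappa$ is indestructible and $\mu\ge\kappa$. There is a $\kappa$-directed closed, $\kappa^+$-cc forcing $\P$ which forces that $\kappa$ is measurable, that $2^\kappa\ge\cov(\Mk)>\mu$, and that the following holds.
\begin{itemize}
\item[$(*)$] For all $\cA,\cZ\sub\mathcal P(\kappa)$ of size at most $\mu$ there is a set $x\sub\kappa$ which is almost included in every member of $\cA$, meets every $\cA$-positive member of $\cZ$ in an unbounded set, and belongs to every normal measure containing $\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=(2^\mu)^+$. The forcing $\P$ is an iteration of length $\theta$, with supports of size less than $\kappa$, of forcings $\D(\dot\cA_\alpha)$ with $|\dot\cA_\alpha|\le\mu$. Any such iteration is $\kappa$-directed closed and has $\kappa$-closed tails. In particular, $\kappa$ remains measurable and no new stems appear.

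For the chain condition, we first check that the conditions all of whose stems are check names are dense. Given $p_0$, use closure to choose $p_{n+1}\le p_n$ such that $p_{n+1}\rest\alpha$ decides the stem of $p_n(\alpha)$ for each $\alpha$ in the support of $p_n$. By Lemma \ref{lm:closed}, the coordinatewise union is a lower bound, and its stems are decided. Among any $\kappa^+$ conditions of this kind, the $\Delta$-system lemma gives two with the same stems on the common part of their supports. They are compatible by Lemma \ref{lm:closed}.

Since $\theta$ is regular and $\theta^\mu=\theta$, the usual bookkeeping arranges that every $\cA\sub\mathcal P(\kappa)$ of size at most $\mu$ in the final model is $\cA_\alpha$ for unboundedly many $\alpha$. To get $(*)$, apply Lemma \ref{lm:x} at such a stage by which $\cZ$ has appeared. Finally, $\D(\emptyset)$ is $\kappa$-closed, atomless and of size $\kappa$, so it is equivalent to Cohen forcing at $\kappa$. It is used unboundedly often, which gives $\cov(\Mk)>\mu$.
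\end{proof}

\begin{theorem}\label{th:u}
Suppose $\kappa$ is indestructible, $\kappa^*$ is regular, $\kappa<\kappa^*\le\mu$ and $\mu^\kappa=\mu$. There is a $\kappa^+$-cc complete Boolean algebra $\B$, adding no sequences of ordinals of length less than $\kappa$, such that for every $\B$-generic $G$:
\begin{enumerate}[(i)]
\item In $V[G]$, $\kappa$ is measurable and $2^\kappa=\mu$.
\item The identities \eqref{eq:pattern} hold in $V[G]$. They also hold in every generic extension $W$ of $V[G]$ which has the same subsets of $\kappa$ and in which $\kappa^*$ is a regular cardinal.
\item If $\mu^{<\kappa^*}=\mu$, then $\inv p=\inv t=\kappa^*$ in $V[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bar\B$ be the completion of the forcing from Lemma \ref{lm:iteration}, let $\bar G$ denote its generic filter, and fix a name for a normal measure $U$ on $\kappa$ in $V[\bar G]$. We identify names for subsets of $\kappa$ with $\kappa$-sequences of Boolean values. By the chain condition and $\mu^\kappa=\mu$, any $\mu$ such names are names for a complete subalgebra of size at most $\mu$. Fix also a partition $\seq{d_\eta}{\eta<\kappa}$ of $\kappa$ into unbounded sets.

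In $V$ we build an increasing chain $\seq{\B_i}{i<\kappa^*}$ of complete subalgebras of $\bar\B$ of size $\mu$. Let $\B_0$ add $\mu$ distinct subsets of $\kappa$. At limits take the complete subalgebra generated by the union. Suppose $\B_i$ is given, and write $V^i=V[\bar G\cap\B_i]$. This model has only $\mu$ subsets of $\kappa$. So Lemma \ref{lm:iteration} provides $\bar\B$-names for the following objects.
\begin{enumerate}[(a)]
\item A set $x_i\in U$ which is almost included in every member of $U\cap V^i$.
\item A point $w_i\in2^\kappa$ outside all meager sets coded in $V^i$.
\item A set $y_i$ given by $(*)$ for $\cZ=\mathcal P(\kappa)\cap V^i$ and the family $\cA$ of complements of the sets $d_\eta$ ($\eta<\kappa$) and $y_j$ ($j<i$).
\item If $\mu^{<\kappa^*}=\mu$: for each of the $\mu$ sequences of fewer than $\kappa^*$ many $\B_i$-names for subsets of $\kappa$, a set which is a pseudo-intersection of the named family whenever this family has SIP.
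\end{enumerate}
Choose $\B_{i+1}\supseteq\B_i$ so that all these are $\B_{i+1}$-names.

Let $\B=\bigcup_{i<\kappa^*}\B_i$. Since $\kappa^*>\kappa$ is regular, $\B$ is a complete subalgebra of size $\mu$, and every $\B$-name for a subset of $\kappa$ is a $\B_i$-name for some $i$. Every $\B$-generic filter has the form $G=\bar G\cap\B$. The sequences of the $x_i$, $w_i$ and $y_i$ belong to $V[G]$, and $2^\kappa=\mu$ there. By (a),
\[
U\cap V[G]=\set{A\in\mathcal P(\kappa)\cap V[G]}{x_i\sub^*A\text{ for some }i<\kappa^*}.
\]
So $U\cap V[G]$ belongs to $V[G]$ and is a normal measure there. This proves (i).

For (ii) we verify \eqref{eq:enough} in $W$. Any fewer than $\kappa^*$ subsets of $\kappa$ lie in a single $V^i$, because $\kappa^*$ is regular in $W$.

The sets $x_i\setminus\eta$, for $i<\kappa^*$ and $\eta<\kappa$, form a base of $U\cap V[G]$. So $\inv u\le\kappa^*$. No set in $V^i$ splits $x_i$, so $\inv s\ge\kappa^*$. If $f\in{}^\kappa\kappa\cap V^i$, then $x_i$ is almost included in the club of closure points of $f$. Hence $\xi\mapsto\min(x_i\setminus(\xi+1))$ eventually dominates $f$. This gives $\inv d\le\kappa^*\le\inv b$. By (b), the set $\set{w_i}{i<\kappa^*}$ is not covered by fewer than $\kappa^*$ meager sets. So $\non(\Mk)\le\kappa^*\le\cov(\Mk)$.

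The sets $d_\eta$ and the unbounded sets among the $y_i$ form an almost disjoint family. To see that it is maximal, let $Z\in V^i$ be unbounded. If $Z$ is positive for the family in (c), then $Z\cap y_i$ is unbounded. Otherwise $Z$ is almost covered by fewer than $\kappa$ of the sets $d_\eta$ and $y_j$, and so it meets one of them in an unbounded set. Thus $\inv a\le\kappa^*$.

For (iii), a family in $V[G]$ of fewer than $\kappa^*$ subsets of $\kappa$ is enumerated by a ground model sequence of fewer than $\kappa^*$ names. These are all $\B_i$-names for one $i$. Since SIP is absolute between $V[G]$ and $V[\bar G]$, item (d) gives $\inv p\ge\kappa^*$. Finally, $\inv p\le\inv t\le\inv b=\kappa^*$.
\end{proof}

\section{Compactness together with the cardinal invariants}\label{sec:main}

In both proofs we first perform the Laver preparation and call the resulting model $V$. The preparation has size $\kappa$. So it preserves the weak compactness of $\lambda$, the cardinals and cofinalities $\ge\kappa$, and the assumptions on $\mu$.

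\begin{theorem}\label{th:1}
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be weakly compact. Let $\mu\ge\lambda$, and let $\kappa^*<\mu$ be a regular cardinal with $\kappa^*=\kappa^+$ or $\kappa^*\ge\lambda$. Assume $\mu^{<\kappa^*}=\mu$. Then in some generic extension $\kappa$ is measurable and:
\begin{enumerate}[(i)]
\item Among the cardinals $\ge\kappa$ exactly those in $(\kappa^+,\lambda)$ are collapsed, and $\lambda=\kappa^{++}$.
\item $2^\kappa=\mu$.
\item $\SR(\kappa^{++})$ holds.
\item The identities \eqref{eq:pattern} hold, and $\inv p=\inv t=\kappa^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be generic for $\Col(\kappa^+,{<}\lambda)$. In $V[K]$, $\kappa$ is still indestructible, $\kappa^*$ is regular, and $\SR(\kappa^{++})$ holds by Fact \ref{f:levy}. Also $\mu^{<\kappa^*}=\mu$ remains true. For $\kappa^*=\kappa^+$ this follows from closure, and for $\kappa^*\ge\lambda$ from counting names, as the collapse is $\lambda$-cc and has size $\lambda$. Now force with the algebra given by Theorem \ref{th:u} in $V[K]$. It preserves cardinals, and by Lemma \ref{lm:sr} it preserves $\SR(\kappa^{++})$.
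\end{proof}

\begin{remark}\label{rm:necessary}
The assumption $\mu^{<\kappa^*}=\mu$ is necessary. Work in a model of the conclusion, and let $\kappa\le\nu<\kappa^*$. By Hausdorff's theorem there are sets $I_j\sub\kappa$, $j<\nu$, such that for each $Y\sub\nu$ the family $\set{I_j}{j\in Y}\cup\set{\kappa\setminus I_j}{j\notin Y}$ has SIP. As $\nu<\inv p$, this family has a pseudo-intersection, and a pseudo-intersection determines $Y$. So $\mu^\nu=2^\nu=2^\kappa=\mu$. Since $\mu^+$ is preserved, $\mu^\nu=\mu$ holds in the ground model as well. This excludes, for example, $\kappa^*=\lambda$ with $\mu>\lambda$ a strong limit cardinal of cofinality $\kappa^+$.
\end{remark}

For the second theorem we need a short tower. The next lemma is close to \cite[Lemma 4.7]{HS}, which is derived from \cite{SS}, and to Garti's theorem \cite{G} that $\inv p=\kappa^+$ implies $\inv t=\kappa^+$. With $\diamondsuit_\kappa$ it has a direct proof, because the tower can be built inside a normal filter.

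\begin{lemma}\label{lm:tower}
Suppose $W_0\sub W$ are models with the same subsets of $\kappa$, where $\kappa$ is inaccessible and $\diamondsuit_\kappa$ holds. If some $Y\sub\kappa^+$ lies in $W\setminus W_0$, then $\inv p=\inv t=\kappa^+$ in $W$.
\end{lemma}

\begin{proof}
In $W_0$ fix distinct sets $c_j\sub\kappa$, $j<\kappa^+$, and a diamond sequence $\seq{D_\xi}{\xi<\kappa}$ with $D_\xi\sub\xi\times\xi$ which guesses subsets of $\kappa\times\kappa$. View $D_\xi$ as a list of $\xi$ rows, and put
\[
I_j=\set{\xi<\kappa}{c_j\cap\xi\text{ is a row of }D_\xi}.
\]
Now work in $W$, and assume without loss of generality that $0\in Y$. Let $A_j=I_j$ for $j\in Y$, and $A_j=\kappa\setminus I_j$ for $j\notin Y$.

For $0<i<\kappa^+$ choose $Z_i\sub\kappa\times\kappa$ whose rows are exactly the $c_j$ with $j\in Y\cap i$. Let $S_i$ be the stationary set of all $\xi$ with $D_\xi=Z_i\cap(\xi\times\xi)$. For each $j$ there are club many $\xi$ such that $c_j\cap\xi$ is a row of $Z_i\cap(\xi\times\xi)$ iff $c_j$ is a row of $Z_i$. So $S_i\setminus A_j$ is nonstationary whenever $j<i$. It follows that
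\[
F=\set{y\sub\kappa}{S_i\setminus y\text{ is nonstationary for all sufficiently large }i<\kappa^+}
\]
contains every $A_j$. It is a proper, $\kappa$-complete, normal filter which contains the clubs.

Using diagonal intersections, choose $y_i\in F$ for $i<\kappa^+$ so that $y_i\sub A_i$ and $y_i\sub^*y_j$ for all $j<i$. This sequence has SIP. If $y$ were a pseudo-intersection, then $y\in W_0$, and so $Y=\set{j}{y\sub^*I_j}\in W_0$. Hence the sequence is a tower, and the lemma follows from Fact \ref{f:zfc}.
\end{proof}

\begin{theorem}\label{th:2}
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be weakly compact. Let $\mu\ge\lambda$ satisfy $\mu^\kappa=\mu$, and let $\kappa^*<\mu$ be a regular cardinal with $\kappa^*=\kappa^+$ or $\kappa^*\ge\lambda$. Then in some generic extension $\kappa$ is measurable and:
\begin{enumerate}[(i)]
\item Among the cardinals $\ge\kappa$ exactly those in $(\kappa^+,\lambda)$ are collapsed, and $\lambda=\kappa^{++}$.
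\item $2^\kappa=\mu$.
\item $\SR(\kappa^{++})$, $\TP(\kappa^{++})$ and $\neg\wKH(\kappa^+)$ hold.
\item The identities \eqref{eq:pattern} hold, and $\inv p=\inv t=\kappa^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\B$ be the algebra given by Theorem \ref{th:u} in $V$. Let $\M$ be the forcing of Definition \ref{def:M} built over $\B$, and let $V[G]\sub V[H]$ be the corresponding extensions. Theorem \ref{th:M} gives (i) and (iii). It also shows that $V[H]$ has the same subsets of $\kappa$ as $V[G]$ and that $\kappa^*$ is still regular. So by Theorem \ref{th:u}, $\kappa$ is measurable in $V[H]$, $2^\kappa=\mu$, and \eqref{eq:pattern} holds.

Since $\kappa$ is measurable, $\diamondsuit_\kappa$ holds in both models. The ordinal $(\kappa^{++})^V$ is a cardinal in $V[G]$ and is collapsed in $V[H]$, so $V[H]$ has a new subset of $\kappa^+$. By Lemma \ref{lm:tower}, $\inv p=\inv t=\kappa^+$ in $V[H]$.
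\end{proof}

\section{Further results and an open question}\label{sec:open}

The proofs give two additional facts. First, by $(*)$, in the model of Lemma \ref{lm:iteration} \emph{every} normal measure on $\kappa$ is a $P_{\mu^+}$-point: any $\mu$ of its members have a pseudo-intersection in the measure. Second, Theorem \ref{th:M} applies to every regular $\kappa$, including $\omega$, and to every $\kappa^+$-cc algebra which preserves $\kappa$ and adds $\lambda$ subsets of $\kappa$. Its proof of $\neg\wKH(\kappa^+)$ uses only the inaccessibility of $\lambda$.

\medskip

\textbf{Question} (\cite[Question 1]{HS}). Is $\kappa^+<\inv t\le\inv u<2^\kappa$ consistent with $\TP(\kappa^{++})$, or with $\neg\wKH(\kappa^+)$, for an inaccessible $\kappa$?

\medskip

The present argument does not answer this. By Lemma \ref{lm:tower}, a construction whose last step collapses a cardinal to $\kappa^+$ without adding subsets of a measurable $\kappa$ always yields $\inv t=\kappa^+$.

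\end{document}
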